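# Ando's inequality for commutators: Pedersen's conjecture and the sharp Bhatia–Kittaneh inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f\ge0$ be operator monotone on $[0,\infty)$, let $A,B\ge 0$, and let $X$ be a contraction. We prove that
$$\|f(A)X-Xf(B)\|_\Phi\le \|f(|AX-XB|)\|_\Phi$$
for every unitarily invariant norm $\|\cdot\|_\Phi$. This replaces the constant $5/4$ of Bhatia and Kittaneh by the conjectured optimal constant $1$, and it proves Pedersen's conjecture $\|[A^{1/2},X]\|\le\|[A,X]\|^{1/2}$. We also prove the companion conjecture in which $X$ is measured in the norm $\|\cdot\|_\Phi$. The main inequality extends to unbounded operators and to semifinite von Neumann algebras.

## 1. Introduction

Chiumiento and Massey [CM] study the Moore–Penrose inverse and the polar decomposition under perturbations from a symmetrically normed ideal. Their treatment of the operator modulus rests on estimates of Ando–van Hemmen type [AvH] for $f(A)-f(B)$, where $f$ is operator monotone. Those estimates deteriorate when the spectral gap at $0$ closes. Moreover, the manifolds in [CM] are orbits, whose tangent vectors are generalized commutators. This leads to a basic open problem of the theory: find the sharp bound for $f(A)X-Xf(B)$ in terms of $AX-XB$, with no gap assumption.

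Operators act on a complex Hilbert space $\mathcal H$ and are bounded unless stated otherwise. Operator monotone functions on $[0,\infty)$ are taken to be continuous. For finite $j,k\le\dim\mathcal H$, the singular values and Ky Fan norms are
$$s_j(T)=\inf\{\|T-F\|:\operatorname{rank}F<j\},\qquad \|T\|_{(k)}=\sum_{j\le k}s_j(T).$$
A *unitarily invariant norm* means $\|T\|_\Phi=\sup_n\Phi(s_1(T),\dots,s_n(T),0,\dots)\in[0,\infty]$, where $\Phi$ is a symmetric norming function [GK]. This covers the operator norm, the Schatten norms $\|\cdot\|_p$, and all unitarily invariant norms on matrices.

### Previously known results

Let $f\ge0$ be operator monotone on $[0,\infty)$ and let $A,B\ge0$. Ando [An] proved
$$\|f(A)-f(B)\|_\Phi\le\|f(|A-B|)\|_\Phi ,$$
extending inequalities of Powers–Størmer [PS], Birman–Koplienko–Solomyak [BKS] and Kittaneh–Kosaki [KK]. For commutators, the best results I know of are the following; see [H, §1] for the history.

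* Pedersen [P] proved $\|[A^\theta,X]\|\le\frac54\|X\|^{1-\theta}\|[A,X]\|^\theta$ for $0<\theta<1$, and conjectured that the constant for the square root is $1$. Loring and Vides [LV] verified the conjecture when $\|A\|\le1$, $\|X\|=1$ and $\|[A,X]\|\ge\frac14$.

* Bhatia and Kittaneh [BK] proved, for $\|X\|\le1$,
$$\|f(A)X-Xf(B)\|_\Phi\le C\,\|f(|AX-XB|)\|_\Phi \tag{1}$$
with $C=5/4$. That $C=1$ works is Conjecture 1.8 in [H].

* Herrera [H], in a computer-assisted proof, obtained
$$\|f(A)X-Xf(B)\|_\Phi\le C\,\|X\|_\Phi\, f\!\left(\frac{\|AX-XB\|_\Phi}{\|X\|_\Phi}\right) \tag{2}$$
for matrices with $C=1.01975$, and with $C=1.00891$ for the square root. That $C=1$ works is Conjecture 1.9 in [H]. It was known for the Hilbert–Schmidt norm, by work of Bhatia–Kittaneh and Jocić.

The two conjectures coincide for the operator norm. No general reduction to Ando's inequality can prove them: for arbitrary functions, passing from differences to commutators costs the factor $1/\sin 1$, and this factor is sharp [H].

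### New results

We prove both conjectures.

**Theorem A.** *Let $f\ge0$ be operator monotone on $[0,\infty)$, let $A,B\ge0$ and let $\|X\|\le1$. For every $k$,*
$$\sum_{j=1}^k s_j\big(f(A)X-Xf(B)\big)\le\sum_{j=1}^k f\big(s_j(AX-XB)\big).$$
*Equivalently, (1) holds with $C=1$ for every unitarily invariant norm.*

**Theorem B.** *For the same $f,A,B$, inequality (2) holds with $C=1$ for every unitarily invariant norm and every $X$ with $0<\|X\|_\Phi<\infty$.*

Both constants are optimal. Equality holds when $f(0)=0$, $B=0$, $X$ is a rank-one projection and $A$ is a multiple of $X$.

Theorem A follows from a stronger statement about the functions $f_w(x)=x/(1+wx)$.

**Theorem C.** *Let $A,B\ge0$, $\|X\|\le1$ and $\operatorname{Re}w\ge0$. For every $k$,*
$$\prod_{j=1}^k s_j\big(f_w(A)X-Xf_w(B)\big)\le\prod_{j=1}^k\big|f_w\big(s_j(AX-XB)\big)\big| .$$

Ando's proof compares singular values one at a time, for $w>0$. For commutators that comparison is false (Example 4). The main new observation is that it is true for *purely imaginary* $w$. The maximum principle then carries the products of singular values from the imaginary axis to the positive axis. Theorem B has an independent proof, so we obtain two proofs of Pedersen's conjecture.

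The reduction to the functions $f_t$, $t\ge0$, is as in [An], and the $2\times2$ block device is standard, as in [BK].

## 2. Preliminaries

We use the following standard facts; see [Bh, Chapters II, IV, V] and [GK].

**(F1)** (Löwner) An operator monotone function on $[0,\infty)$ has the form
$$f(x)=f(0)+\int_{[0,\infty)}f_t(x)\,d\nu(t),$$
where $\nu$ is a positive measure with $\int(1+t)^{-1}d\nu(t)<\infty$. For bounded $A\ge0$ the corresponding operator integral converges in norm.

**(F2)** Let $(a_j)$ and $(b_j)$ be nonnegative and nonincreasing. If $\prod_{j\le k}a_j\le\prod_{j\le k}b_j$ for all $k$, then $\sum_{j\le k}a_j\le\sum_{j\le k}b_j$ for all $k$ (Weyl). The latter inequalities imply $\Phi(a)\le\Phi(b)$ for every $\Phi$ (Ky Fan).

**(F3)** With $U,V$ ranging over the isometries $\mathbb C^k\to\mathcal H$,
$$\prod_{j\le k}s_j(T)=\sup_{U,V}|\det (U^*TV)|,$$
$$\|T\|_{(k)}=\sup_{U,V}|\operatorname{Tr}(U^*TV)|=\inf_{T=T_1+T_2}\big(\|T_1\|_1+k\|T_2\|\big).$$
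These formulas hold for all bounded $T$. The matrix proofs apply when $|T|$ has finite spectrum, such $T$ are norm dense, and all the expressions are norm continuous.

For self-adjoint $Q$, write $Q[x]=\langle Qx,x\rangle$ and let $n_-(Q)$ be the rank of the spectral projection $1_{(-\infty,0)}(Q)$. Then
$$G\text{ invertible and }G^*QG\ge Q'\quad\Longrightarrow\quad n_-(Q)\le n_-(Q'). \tag{3}$$
Indeed, let $e,e'$ be the negative spectral projections of $Q,Q'$. If $0\ne x\in\operatorname{ran}e$, then $Q'[G^{-1}x]\le Q[x]<0$. Hence $e'G^{-1}$ is injective on $\operatorname{ran}e$. In particular, $n_-$ is invariant under congruence.

Put $\widehat T=\begin{pmatrix}0&T\\T^*&0\end{pmatrix}$. This operator is unitarily equivalent to $-\widehat T$ and has modulus $|T^*|\oplus|T|$. For $c>0$ we therefore have $n_-(c-\widehat T)=\operatorname{rank}1_{(c,\infty)}(|T|)$, and so
$$s_j(T)\le c\iff n_-(c-\widehat T)<j. \tag{4}$$

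Throughout we write $Z=AX-XB$ and, for $\operatorname{Re}w\ge0$,
$$T(w)=f_w(A)X-Xf_w(B)=(1+wA)^{-1}Z\,(1+wB)^{-1}. \tag{5}$$
Replacing $A,B$ by $A+\varepsilon,B+\varepsilon$ does not change $Z$, and $T(w)$ depends continuously on $\varepsilon\ge0$. When estimating $T(w)$ we may therefore assume that $A$ and $B$ are invertible.

## 3. The imaginary axis

The following operator inequality is the core of the proof.

**Lemma 1.** *Let $L\ge0$, and let $K^*=-K$ with $\|K\|\le1$. For $\rho\ge1$ put*
$$Q_\rho=L^2+\rho(LK-KL)+\rho^2-1,\qquad G=\tfrac12\big[(1+\rho^{-1})+(1-\rho^{-1})(L+K)\big].$$
*Then $G$ is invertible and $G^*Q_\rho G\ge Q_1$. Consequently $n_-(Q_\rho)\le n_-(Q_1)$.*

*Proof.* Since $G+G^*\ge1$, the operator $G$ is invertible. Let $D=(1-K^*K)^{1/2}$, which is a contraction. Expanding $(L+\rho K)^*(L+\rho K)$ gives
$$Q_\rho[x]=\|(L+\rho K)x\|^2+\rho^2\|Dx\|^2-\|x\|^2 .$$
Hence, for every vector $y$,
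$$Q_\rho[x]\ge 2\operatorname{Re}\langle (L+\rho K)x,y\rangle-\|x\|^2-\|y\|^2+\rho^2\|Dx\|^2, \tag{6}$$
with equality if $y=(L+\rho K)x$.

Substitute $x=u+v/\rho$ and $y=u-v/\rho$. Because $L^*=L$ and $K^*=-K$,
$$\operatorname{Re}\langle Lx,y\rangle=L[u]-\rho^{-2}L[v],\qquad \rho\operatorname{Re}\langle Kx,y\rangle=2\operatorname{Re}\langle Kv,u\rangle .$$
Also $\|x\|^2+\|y\|^2=2\|u\|^2+2\rho^{-2}\|v\|^2$. So the right side of (6) equals
$$E_\rho(u,v)=2(L-1)[u]+4\operatorname{Re}\langle Kv,u\rangle-2\rho^{-2}(L+1)[v]+\|D(\rho u+v)\|^2 .$$

We claim that $E_\rho\ge E_1$. Since $u+v=\rho^{-1}(\rho u+v)+(1-\rho^{-1})v$, convexity gives
$$\begin{aligned}\|D(u+v)\|^2&\le\rho^{-1}\|D(\rho u+v)\|^2+(1-\rho^{-1})\|Dv\|^2\\ &\le\|D(\rho u+v)\|^2+(1-\rho^{-1})\|v\|^2 .\end{aligned}$$
As $L\ge0$, it follows that
$$E_\rho(u,v)-E_1(u,v)\ge\big[2(1-\rho^{-2})-(1-\rho^{-1})\big]\|v\|^2\ge0 .$$

Given a vector $z$, define $u,v$ by $u+v=z$ and $u-v=(L+K)z$. Then $u+v/\rho=Gz$, and for $\rho=1$ equality holds in (6). Therefore
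$$Q_\rho[Gz]\ge E_\rho(u,v)\ge E_1(u,v)=Q_1[z].$$
The last assertion of the lemma follows from (3). ∎

**Proposition 2.** *Let $A,B\ge0$ and $\|X\|\le1$. For every $\eta\in\mathbb R$ and every $j$,*
$$s_j\big(T(i\eta)\big)\le\frac{s_j(Z)}{\sqrt{1+\eta^2s_j(Z)^2}}=\big|f_{i\eta}(s_j(Z))\big| .$$

*Proof.* Assume that $A,B$ are invertible. By (5), $T(i\eta)$ differs by unitary factors from
$$W=(1+\eta^2A^2)^{-1/2}\,Z\,(1+\eta^2B^2)^{-1/2}.$$
On $\mathcal H\oplus\mathcal H$ put
$$H=\begin{pmatrix}A&0\\0&B\end{pmatrix},\qquad K=\begin{pmatrix}0&X\\-X^*&0\end{pmatrix},\qquad N=(1+\eta^2H^2)^{1/2}.$$
Then $K$ is a skew-adjoint contraction, $\widehat Z=HK-KH$, and $N\widehat WN=\widehat Z$.

Fix $s>s_j(Z)$. We apply Lemma 1 with
$$L=sH^{-1},\qquad \rho=\sqrt{1+\eta^2s^2}.$$
We have $L\widehat ZL=-s(LK-KL)$ and $LN^2L=L^2+\rho^2-1$. Thus
$$L(s-\widehat Z)L=s\,Q_1,\qquad LN\Big(\frac s\rho-\widehat W\Big)NL=\frac s\rho\,Q_\rho .$$
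By Lemma 1, (3) and (4),
$$n_-(s/\rho-\widehat W)=n_-(Q_\rho)\le n_-(Q_1)=n_-(s-\widehat Z)<j .$$
By (4) again, $s_j(W)\le s/\sqrt{1+\eta^2s^2}$. Now let $s\downarrow s_j(Z)$. ∎

## 4. Proofs of Theorems C and A

*Proof of Theorem C.* Assume that $A,B$ are invertible. For isometries $U,V:\mathbb C^k\to\mathcal H$ put
$$\varphi(w)=\det\big(U^*T(w)V\big)\prod_{j=1}^k\big(1+w\,s_j(Z)\big).$$
This function is holomorphic in a neighbourhood of the half-plane $\operatorname{Re}w\ge0$. Since $A,B$ are invertible, (5) gives $\|T(w)\|=O(|w|^{-2})$. Hence $\varphi(w)=O(|w|^{-k})$ as $|w|\to\infty$.

On the imaginary axis, (F3) and Proposition 2 give
$$|\varphi(w)|\le\prod_{j=1}^k s_j(Z).$$
By the maximum principle this bound holds throughout the half-plane. Take the supremum over $U,V$, and divide by $\prod_j|1+ws_j(Z)|$. ∎

*Proof of Theorem A.* For $t\ge0$, Theorem C and (F2) give $\|T(t)\|_{(k)}\le\sum_{j\le k}f_t(s_j(Z))$. By (F1),
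$$f(A)X-Xf(B)=\int T(t)\,d\nu(t). \tag{7}$$
The triangle inequality now yields
$$\|f(A)X-Xf(B)\|_{(k)}\le\sum_{j\le k}\int f_t(s_j(Z))\,d\nu(t)=\sum_{j\le k}\big(f(s_j(Z))-f(0)\big).$$
Since $f(0)\ge0$, this proves the first assertion. The second follows from $f(s_j(Z))=s_j(f(|Z|))$ and (F2). ∎

**Corollary 3.** *Let $A,B\ge0$.*

1. *For every bounded $X$, $0<\theta<1$ and $1\le p\le\infty$,*
$$\|A^\theta X-XB^\theta\|_p\le\|X\|^{1-\theta}\,\|AX-XB\|_{\theta p}^{\theta}.$$

*In the remaining statements, let $\|X\|\le1$.*

2. *For $r\ge1$, $\ \big\||AX-XB|^r\big\|_\Phi\le\|A^rX-XB^r\|_\Phi$.*

3. *For arbitrary bounded $S_1,S_2$,*
$$\big\||S_1|X-X|S_2|\big\|_\Phi\le\big\||S_1^*S_1X-XS_2^*S_2|^{1/2}\big\|_\Phi .$$

4. *Suppose the spectra of $A,B$ lie in $\{0\}\cup[m,\infty)$, where $m>0$, and their range projections satisfy $P_AX=XP_B$. Then the Moore–Penrose inverses satisfy*
$$\prod_{j\le k}s_j(A^\dagger X-XB^\dagger)\le\prod_{j\le k}\frac{s_j(Z)}{m\,(m+s_j(Z))}.$$

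*Proof.* For 1, apply Theorem A to $x^\theta$ and $X/\|X\|$. For 2, apply it to $x^{1/r}$, $A^r$ and $B^r$, and use that the increasing convex function $x^r$ preserves weak majorization. For 3, apply it to $x^{1/2}$.

For 4, put $A'=A-mP_A\ge0$ and $B'=B-mP_B\ge0$. Then $A'X-XB'=Z$. Also $A^\dagger=m^{-1}P_A-m^{-2}f_{1/m}(A')$, and likewise for $B$. Now apply Theorem C. ∎

In part 1, the case $p=\infty$, $\theta=\frac12$ is Pedersen's conjecture. The case $p=2$, $\theta=\frac12$ is the commutator form of the Powers–Størmer inequality:
$$\|A^{1/2}X-XB^{1/2}\|_2^2\le\|X\|\,\|AX-XB\|_1 .$$

**Example 4.** Proposition 2 has no analogue for real $w$. Take $w=1$ and
$$A=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad B=\begin{pmatrix}0.01&0\\0&0\end{pmatrix},\qquad X=\begin{pmatrix}1/2&\varepsilon\\10\varepsilon&0\end{pmatrix}.$$
For small $\varepsilon>0$ the matrix $X$ is a contraction, and
$$Z^{-1}=\frac{10}{\varepsilon^2}\begin{pmatrix}0&-\varepsilon\\0.1\varepsilon&0.495\end{pmatrix},\qquad T(1)^{-1}=\frac{10}{\varepsilon^2}\begin{pmatrix}0&-1.01\varepsilon\\0.2\varepsilon&0.495\end{pmatrix}.$$
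For real $b,c$ and $d>0$, the norm of $\begin{pmatrix}0&b\varepsilon\\c\varepsilon&d\end{pmatrix}$ is $d+\frac{b^2+c^2}{2d}\varepsilon^2+O(\varepsilon^4)$. Hence
$$\frac1{s_2(T(1))}-\frac1{s_2(Z)}\longrightarrow\frac{501}{990}<1 \qquad(\varepsilon\to0).$$
So $s_2(T(1))>f_1(s_2(Z))$ for small $\varepsilon$.

## 5. Proof of Theorem B

**Lemma 5.** *Let $R,S$ be positive invertible contractions and let $p>0$. For every $X$ and $k$,*
$$\|R^p(XS-RX)S^p\|_{(k)}\le\frac{p^p}{(1+p)^{1+p}}\,\|X\|_{(k)} .$$

*Proof.* Let $r_0=p/(1+p)$, so that the constant equals $r_0^p(1-r_0)$. On $(0,1]$ define
$$u(r)=r^p\,\frac{r-r_0}{1-r_0},\qquad v(r)=\Big(\frac r{r_0}\Big)^p\frac{1-r}{1-r_0}.$$
From the identity $(1-R)X(S-r_0)-(R-r_0)X(1-S)=(1-r_0)(XS-RX)$ we get
$$R^p(XS-RX)S^p=r_0^p(1-r_0)\,\Lambda(X),\qquad \Lambda(X)=v(R)Xu(S)-u(R)Xv(S).$$

We claim that $u^2+v^2\le1$ on $(0,1]$. Write $u^2+v^2=q/g$, where
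$$g(r)=r^{-2p},\qquad q(r)=\frac{(r-r_0)^2+r_0^{-2p}(1-r)^2}{(1-r_0)^2}.$$
The quadratic $q$ satisfies
$$q(1)=g(1),\qquad q(r_0)=g(r_0),\qquad q'(r_0)=-2(1+p)r_0^{-2p}=g'(r_0).$$
By the remainder formula for Hermite interpolation, for each $r\in(0,1]$ there is $\xi\in(0,1]$ with
$$g(r)-q(r)=\tfrac16\,g'''(\xi)(r-r_0)^2(r-1).$$
This is nonnegative because $g'''<0$, which proves the claim.

Now
$$\Lambda(X)=\begin{pmatrix}v(R)&-u(R)\end{pmatrix}\begin{pmatrix}X&0\\0&X\end{pmatrix}\begin{pmatrix}u(S)\\v(S)\end{pmatrix},$$
and by the claim the row and the column are contractions. So $\Lambda$ is contractive for the operator norm. For a rank-one operator $X=\langle\cdot,y\rangle x$, the Cauchy–Schwarz inequality gives
$$\|\Lambda(X)\|_1\le\|v(R)x\|\,\|u(S)y\|+\|u(R)x\|\,\|v(S)y\|\le\|x\|\,\|y\| .$$
So $\Lambda$ is also contractive for the trace norm. By the last formula in (F3), it is contractive for $\|\cdot\|_{(k)}$. ∎

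*Proof of Theorem B.* If $Z=0$, the left side of (2) vanishes by (5) and (7). Otherwise fix $k$, and put $a=\|X\|_{(k)}>0$ and $b=\|Z\|_{(k)}>0$.

For $t>0$ let $R=(1+tA)^{-1}$ and $S=(1+tB)^{-1}$, so that
$$T(t)=RZS=t^{-1}(XS-RX).$$
The function $F(z)=R^zT(t)S^z$ is entire, and $\|F(z)\|_{(k)}$ depends only on $\operatorname{Re}z$. Choose $p=a/(tb)$. Then $\|F(-1)\|_{(k)}=b$, and Lemma 5 gives
$$\|F(p)\|_{(k)}\le\frac{p^p}{(1+p)^{1+p}}\cdot\frac at=\Big(\frac p{1+p}\Big)^{1+p}b .$$
By the three lines theorem on the strip $-1\le\operatorname{Re}z\le p$,
$$\|T(t)\|_{(k)}\le\|F(-1)\|_{(k)}^{p/(1+p)}\,\|F(p)\|_{(k)}^{1/(1+p)}\le\frac{pb}{1+p}=a\,f_t(b/a).$$
For $t=0$ the final bound is an equality. Integrating in (7), we obtain
$$\|f(A)X-Xf(B)\|_{(k)}\le \|X\|_{(k)}\,f\big(\|Z\|_{(k)}/\|X\|_{(k)}\big). \tag{8}$$

Let $c=\|Z\|_\Phi/\|X\|_\Phi\in(0,\infty)$, and let $\alpha+\beta x$ be the tangent line to $f$ at $c$. Since $f$ is nonnegative, increasing and concave, we have $\alpha,\beta\ge0$ and $f(x)\le\alpha+\beta x$ for all $x\ge 0$. By (8),
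$$\|f(A)X-Xf(B)\|_{(k)}\le\sum_{j\le k}\big(\alpha s_j(X)+\beta s_j(Z)\big)\qquad\text{for all }k.$$
By (F2) and the triangle inequality for $\Phi$,
$$\|f(A)X-Xf(B)\|_\Phi\le\alpha\|X\|_\Phi+\beta\|Z\|_\Phi=\|X\|_\Phi\, f(c).\qquad∎$$

## 6. Unbounded operators and von Neumann algebras

**Theorem 6.** *Let $A,B\ge0$ be self-adjoint, possibly unbounded, and let $f\ge0$ be operator monotone. Suppose that $X$ is a contraction with $X(\operatorname{dom}B)\subset\operatorname{dom}A$, and that $AX-XB$ extends to a bounded operator $Z$. Then $X(\operatorname{dom}f(B))\subset\operatorname{dom}f(A)$, and $f(A)X-Xf(B)$ extends to a bounded operator satisfying the conclusion of Theorem A.*

*Proof.* The operators $A_\varepsilon=f_\varepsilon(A)$ and $B_\varepsilon=f_\varepsilon(B)$ are bounded, and
$$A_\varepsilon X-XB_\varepsilon=(1+\varepsilon A)^{-1}Z(1+\varepsilon B)^{-1}.$$
The singular values of this operator are at most those of $Z$. By Theorem A, the operators $Y_\varepsilon=f(A_\varepsilon)X-Xf(B_\varepsilon)$ satisfy $\|Y_\varepsilon\|_{(k)}\le\sum_{j\le k}f(s_j(Z))$.

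As $\varepsilon\downarrow0$ we have $f\circ f_\varepsilon\uparrow f$. Hence, for $x\in\operatorname{dom}f(B)$ and $y\in\operatorname{dom}f(A)$,
$$\langle Y_\varepsilon x,y\rangle\to\langle Xx,f(A)y\rangle-\langle Xf(B)x,y\rangle .$$
The $Y_\varepsilon$ are uniformly bounded, so they converge weakly to a bounded operator $Y$. Since $f(A)$ is self-adjoint, $Xx\in\operatorname{dom}f(A)$ and $f(A)Xx-Xf(B)x=Yx$. Finally, the Ky Fan norms are weakly lower semicontinuous by (F3). ∎

Now let $\mathcal M$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$. The generalized singular numbers of a $\tau$-measurable operator $T$ are
$$\mu_u(T)=\min\{c\ge0:\tau(1_{(c,\infty)}(|T|))\le u\},\qquad u>0.$$
We use three facts from [FK]:

* $\mu_u(S_1TS_2)\le\|S_1\|\,\mu_u(T)\,\|S_2\|$;
* $T\mapsto\int_0^r\mu_u(T)\,du$ is a norm on $\mathcal M$;
* $\mu_u(T)\le\liminf\mu_u(T_n)$ whenever $T_n\to T$ in measure.

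**Theorem 7.** *Let $A,B\ge0$ be $\tau$-measurable, let $X\in\mathcal M$ be a contraction, and let $f\ge0$ be operator monotone. For all $r>0$,*
$$\int_0^r\mu_u\big(f(A)X-Xf(B)\big)\,du\le\int_0^r f\big(\mu_u(AX-XB)\big)\,du .$$
*In particular, part 1 of Corollary 3 holds in $L_p(\mathcal M,\tau)$.*

*Proof.* After tensoring with $L^\infty[0,1]$, we may assume that $\mathcal M$ has no minimal projections. We may also assume $r\le\tau(1)$. In Steps 1–3, $A$ and $B$ are bounded and invertible.

*Step 1: the imaginary axis.* On $M_2(\mathcal M)$, define $n_-$ using $\operatorname{Tr}\otimes\tau$ in place of rank. Then (3) still holds, because in its proof $e'G^{-1}e$ has right support $e$ and left support at most $e'$. The equivalence (4) becomes
$$\mu_u(T)\le c\iff n_-(c-\widehat T)\le u.$$
All operators in Section 3 belong to $M_2(\mathcal M)$, so the proof of Proposition 2 gives
$$\mu_u(T(i\eta))\le|f_{i\eta}(\mu_u(Z))| . \tag{9}$$

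*Step 2: the maximum principle.* We use the familiar subharmonicity of the logarithm of the Fuglede–Kadison determinant (cf. [Br]), and recall its proof. Let $e\in\mathcal M$ be a projection with $\tau(e)=r$. Put $F(w)=T(w)e$ and $P=\delta e+F^*F$, where $\delta>0$. Taking inverses and logarithms in $e\mathcal Me$,
$$\partial_{\bar w}\partial_w\,\tau(\log P)=\tau\big(P^{-1}F'^*(1-FP^{-1}F^*)F'\big)\ge0,$$
because $FP^{-1}F^*\le1$. As $\delta\downarrow0$, the function $\frac12\tau(\log P)$ decreases to $\int_0^r\log\mu_u(T(w)e)\,du$. Hence
$$\psi(w)=\int_0^r\log\mu_u(T(w)e)\,du+\int_0^r\log|1+w\mu_u(Z)|\,du$$
is subharmonic, or identically $-\infty$, near the half-plane $\operatorname{Re}w\ge0$.

Since $\|T(w)\|=O(|w|^{-2})$, the function $\psi$ tends to $-\infty$ at infinity. By (9), it is at most $\int_0^r\log\mu_u(Z)\,du$ on the imaginary axis. The maximum principle gives, for $t\ge0$,
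$$\int_0^r\log\mu_u(T(t)e)\,du\le\int_0^r\log f_t(\mu_u(Z))\,du. \tag{10}$$

*Step 3: removing $e$.* Write $T=T(t)$ and $c=\mu_r(T)$, and let $0<\lambda<1$. Choose $e$ with $\tau(e)=r$ and $e\ge e_0:=1_{(c,\infty)}(|T|)$. If $c>0$, we can also require $e\le 1_{(\lambda c,\infty)}(|T|)$, since the latter projection has trace greater than $r$. Then
$$e|T|^2e\ge|T|^2e_0+\lambda^2c^2(e-e_0),$$
so $\mu_u(Te)\ge\lambda\mu_u(T)$ for $u<r$. Letting $\lambda\uparrow1$, we obtain (10) with $T(t)$ in place of $T(t)e$, for every $r$.

The integral form of Weyl's lemma (F2) now gives
$$\int_0^r\mu_u(T(t))\,du\le\int_0^rf_t(\mu_u(Z))\,du.$$
Integrating in (7) proves the theorem for bounded invertible $A,B$.

*Step 4: approximation.* For bounded $A,B$, use $A+\varepsilon$ and $B+\varepsilon$. For $\tau$-measurable $A,B$, use the operators $A_\varepsilon,B_\varepsilon$ from the proof of Theorem 6. They satisfy $\mu_u(A_\varepsilon X-XB_\varepsilon)\le\mu_u(Z)$. Since $f\circ f_\varepsilon\to f$ uniformly on bounded intervals, $Y_\varepsilon\to f(A)X-Xf(B)$ in measure. Fatou's lemma completes the proof. ∎
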